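\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\renewcommand{\H}{\mathcal{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\YY}{\mathbb{Y}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Ex}{\mathcal{E}}
\newcommand{\ex}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\id}{\mathrm{id}}

\begin{document}
\title{H\"older regularity of two-dimensional sliding almost minimal sets
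which need not contain the boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fang proved that a two-dimensional sliding almost minimal set in a $C^1$ domain
of $\R^3$ is locally biH\"older equivalent to a cone, provided that it contains
the boundary of the domain and that its gauge function satisfies a Dini
condition. We remove both assumptions. At a boundary point of density different
from $1$, the set is biH\"older equivalent to one of five cones. At a point of
density $1$, it is biH\"older equivalent to a tent, that is, a Lipschitz graph
joined to the boundary by disjoint vertical walls. Up to homeomorphism every
tent occurs, so the list of local models is exact.
\end{abstract}

\section{Introduction}

The sliding boundary condition of Guy David \cite{D19} models a soap film whose
points of contact with a solid may move along the solid but may not leave it.
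Away from the boundary, two-dimensional almost minimal sets in $\R^3$ are
described by Jean Taylor's theorem \cite{Ta,D09}. At the boundary of a $C^1$
domain $\Sigma$, Yangqin Fang \cite{F18} proved that a sliding almost minimal set
$E\supset\partial\Sigma$ is locally biH\"older equivalent to a sliding minimal
cone. The proof rests on the almost monotonicity of density, and so on the Dini
condition $\int_0 h(t)\,dt/t<\infty$ for the gauge function. In \cite{F21} the
equivalence was improved to $C^{1,\beta}$ when $\partial\Sigma$ is $C^{1,\alpha}$
and $h$ is a power, again for $E\supset\partial\Sigma$.

The case of sets which do not contain the boundary is raised in the introduction
of \cite{F18}, where V-shaped blow-up limits are singled out as the obstacle.
The cones are known \cite{F18,Ca}, but we know of no local description of the
sets. We give one here, at every boundary point and for every gauge function.

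We first fix the notation. We write $z=(z',z_3)$, $\Omega=\{z_3\ge0\}$ and
$L=\partial\Omega$. We regard $z'$ as a point of $L$ and put
$D(y,r)=L\cap B(y,r)$. The reflection in $L$ is $\sigma$, and
$\widetilde E=E\cup\sigma(E)$. We put
\[
\theta_E(x,r)=\frac{\H^2(E\cap B(x,r))}{\pi r^2},\qquad
d_{x,r}(E,F)=\frac1r\max\Big\{\sup_{E\cap B(x,r)}\dist(\cdot,F),
\sup_{F\cap B(x,r)}\dist(\cdot,E)\Big\},
\]
and denote by $\theta_E(x)$ and $\theta_E(\infty)$ the limits of $\theta_E(x,r)$
as $r\to0$ and $r\to\infty$. A gauge function is any nondecreasing $h\ge0$ with
$h(0+)=0$.

\begin{definition}
Let $\Sigma\subset\R^3$ be closed and $U$ be open. A $\delta$-sliding-deformation
is a continuous family of maps $\varphi_t:U\to U$, $0\le t\le1$, which preserve
$\Sigma$ and $\partial\Sigma$, such that $\varphi_0=\id$, $\varphi_1$ is
Lipschitz, and $\bigcup_t(W_t\cup\varphi_t(W_t))$ is relatively compact in $U$
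with diameter less than $\delta$. Here $W_t=\{\varphi_t\ne\id\}$. A relatively
closed set $E\subset\Sigma\cap U$ of locally finite measure is
\emph{$(U,h)$-sliding-almost-minimal} if, for all $\delta$ and all such families,
\[
\H^2(E\cap W_1)\le\H^2(\varphi_1(E\cap W_1))+h(\delta)\delta^2 .
\]
All our sets are reduced: $\H^2(E\cap B(x,r))>0$ for $x\in E$ and $r>0$.
\end{definition}

A $\YY$-cone is a union of three half planes which meet at $120^\circ$ along a
line, its spine. Let $\PP_+$ and $\YY_+$ be the intersections of $\Omega$ with a
vertical plane through $0$ and with a $\YY$-cone whose spine is the vertical
axis. Let $\TT_+$ be the intersection of $\Omega$ with the cone over the edges of
a regular tetrahedron with center $0$ and a vertex at $-e_3$. Let
$V_\alpha=\{z_3=|z_1|\tan\alpha\}$, so that $V_0=L$. By \cite[Section 3]{F18}
(see also \cite[Section 1]{F21}), every nonempty sliding minimal cone in $\Omega$
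centered at $0$ appears, up to a rotation about the vertical axis, in the list
\begin{equation}\label{eq:list}
\begin{array}{c|cccccc}
\text{cone}&\PP_+&\YY_+&V_\alpha,\ 0\le\alpha\le\pi/6&\TT_+&L\cup\PP_+&L\cup\YY_+\\
\hline
\text{density}&1/2&3/4&1&d_+&3/2&7/4
\end{array}
\end{equation}
where $d_+=\frac3\pi\arccos(-\frac13)-\frac34\approx1.07$.

Cones are not enough to describe $E$. For instance, the plane $L$ is sliding
minimal in $\{z_3\ge-g(z')\}$ for any smooth $g\ge0$, and it touches the boundary
along the arbitrary closed set $\{g=0\}$. We need one more kind of model.

\begin{definition}
Let $D\subset L$ be an open disc centered at $0$, let $u:D\to[0,\infty)$ be
Lipschitz with $u(0)=0$, and let $\Gamma$ be a relatively closed smooth
one-dimensional submanifold, without boundary, of $\{u>0\}$. It may be empty or
have infinitely many components. The \emph{tent} defined by $u$ and $\Gamma$ is
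\[
Z(u,\Gamma)=\{z: z'\in D,\ z_3=u(z')\}\cup\{z: z'\in\Gamma,\ 0\le z_3\le u(z')\}.
\]
We call the first part the roof, and the second part the walls.
\end{definition}

The main theorem is the following.

\begin{theorem}\label{main}
Suppose that near the origin $\Sigma=\{z_3\ge g(z')\}$, where $g$ is $C^1$,
$g(0)=0$ and $\nabla g(0)=0$. Let $E\ni0$ be $(U,h)$-sliding-almost-minimal, with
any gauge function $h$. Then $\theta_E(0)$ exists and is one of the six numbers
in \eqref{eq:list}. For each $\tau\in(0,1)$ and each small enough $r>0$, there
are a set $Z$ and a homeomorphism $\phi$ from $\Omega\cap B(0,2r)$ onto a
relatively open subset of $\Sigma$ containing $\Sigma\cap B(0,r)$, such that
\[
\begin{gathered}
\phi(0)=0,\quad \|\phi-\id\|_\infty\le\tau r,\quad
\phi^{-1}(\partial\Sigma)=D(0,2r),\quad \phi^{-1}(E)=Z\cap B(0,2r),\\
\frac1{1+\tau}\Big(\frac{|y-z|}{4r}\Big)^{1+\tau}\le\frac{|\phi(y)-\phi(z)|}{4r}
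\le(1+\tau)\Big(\frac{|y-z|}{4r}\Big)^{\frac1{1+\tau}} .
\end{gathered}
\]
If $\theta_E(0)\ne1$, then $Z$ is, up to rotation, the cone of that density in
\eqref{eq:list}. If $\theta_E(0)=1$, then $Z$ is a tent.
\end{theorem}

A tent which contains a disc of $L$ is flat over that disc, so the theorem
contains the main theorem of \cite{F18}. It also shows that the assumption
$E\supset\partial\Sigma$ holds automatically near points of density $3/2$ or
$7/4$. The five cones of density different from $1$ are sliding minimal
\cite{F18,Ca}, and no tent can be left out either.

\begin{theorem}\label{converse}
Every tent over $D$ is mapped, by a homeomorphism of $D\times[0,\infty)$ which
fixes $D$, onto a set that is sliding almost minimal in $\Omega$ near $0$ for
some gauge function.
\end{theorem}

The central step of the proof is Theorem \ref{liouville}, which lists the sliding
minimal sets in $\Omega$ with density $1$ at infinity. It uses the paired
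calibrations of Lawlor and Morgan \cite{LM} and an excess decay in the manner of
De Giorgi. The maps into a circle in Section \ref{se:top} follow an idea which
Liang \cite{Li} and Caselli and Lihn \cite{CL} used near tetrahedral cones.
Section \ref{se:reif} is a variant, with a variable scale, of the Reifenberg
theorem of David, De Pauw and Toro \cite{DDT}; our proof borrows the thresholding
rule of \cite{MBO} and the method of Thom's isotopy lemma. Thin faces similar to
our walls appear in David's description \cite{D22} of sets bounded by a curve.
For almost minimizers of perimeter, Reifenberg flatness without a Dini condition
is studied in \cite{AP,GNR}. We do not discuss $C^{1,\beta}$ estimates.

\section{Limits and densities}\label{se:limits}

Let $E\subset\Omega$. A \emph{deformation} of $E$ in a closed ball $B$ is a
Lipschitz map $\varphi:E\to\Omega$ with $\varphi(E\cap L)\subset L$,
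$\varphi(E\cap B)\subset B$ and $\varphi=\id$ on $E\setminus B$. We say that $E$
is \emph{$\eps$-minimal} in an open set if
\begin{equation}\label{eq:epsmin}
\H^2(E\cap B)\le\H^2(\varphi(E\cap B))+\eps r^2
\end{equation}
for every deformation in a ball $B$ of radius $r$ contained in that set. It is
\emph{minimal} if it is $0$-minimal in $\R^3$. It is \emph{asymptotically
minimal} if $0\in E$ and, for every $\eps>0$, it is $\eps$-minimal in some
neighborhood of $0$.

We use the following results of \cite{D19}: Proposition 4.1, Theorems 5.16, 10.8
and 10.97, and Lemma 22.3. Suppose that
$\H^2(W)\le M\H^2(\varphi(W))+\eps r^2$ for all deformations, where
$W=\{z\in E:\varphi(z)\ne z\}$, $M\le2$ and $\eps$ is small. This follows from
\eqref{eq:epsmin} with $M=1$. Then $E$ is rectifiable and locally Ahlfors
regular, with absolute constants. The inequality passes to local Hausdorff limits
$N$ of such sets $E_k$. If $M=1$ and $\eps_k\to0$, the measures $\H^2|_{E_k}$
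converge weakly to $\H^2|_N$.

Conversely, the inequality with $M=1$ gives \eqref{eq:epsmin} with $4\eps$ when
$2B$ lies in the open set. Indeed, compose $\varphi$ with
$z\mapsto z+\eta\dist(z,\R^3\setminus2B)e_1$. For all but countably many $\eta$,
the composite moves almost every point of $E$ interior to $2B$, and we let
$\eta\to0$.

Thus, if $E_k$ is $\eps_k$-minimal in $B(0,R_k)$ with $\eps_k\to0$ and
$R_k\to\infty$, a subsequence converges, as sets and as measures, to a minimal set
$N$, possibly empty. \emph{The notation $E_k\to N$ always refers to this
situation}, and we pass to subsequences without comment. If we rescale so that $L$
escapes to infinity, the limit is minimal in $\R^3$ with no boundary.

\begin{lemma}\label{flatten}
In Theorem \ref{main}, put $f(z)=z+g(z')e_3$. Then $f^{-1}(E)$ is asymptotically
minimal.
\end{lemma}

\begin{proof}
We write $E$ for $f^{-1}(E)$. Let $\varphi$ be a $\Lambda$-Lipschitz deformation
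in a ball $B$ of radius $r$, and put $d=\dist(\cdot,E\cap L)$, so that
$\varphi_3\le\Lambda d$. Replace $\varphi_3$ by
$\min\{\varphi_3,z_3+2\Lambda(d-\eta)_+\}$. The new maps are uniformly Lipschitz.
They differ from $\varphi$ only on $E\cap B\cap\{0<d<2\eta\}$, whose measure tends
to $0$ with $\eta$. So we may assume that $\varphi_3\le Az_3$ for some $A\ge1$.
Then $\varphi$ extends to a Lipschitz map of $\Omega$ which preserves $L$, moves
only points of $2B$, and moves them by at most $2r$: extend $\varphi-\id$, and
truncate $\varphi_3$ to $[0,Az_3]$.

Extend this map to $\R^3$, by reflection if $2B$ meets $L$ and by the identity
otherwise. Join it linearly to the identity and conjugate by $f$. We get a
$Cr$-sliding-deformation. Hence
$\H^2(W)\le(1+o(1))\H^2(\varphi(W))+o(1)r^2$, uniformly as $B$ shrinks to the
origin. By Ahlfors regularity the factor can be absorbed in the last term, and
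\eqref{eq:epsmin} follows.
\end{proof}

A minimal set $N$ is stationary for vector fields tangent to $L$. So the sum of
the varifolds of $N$ and $\sigma(N)$ is stationary in $\R^3$, and the monotonicity
formula and the compactness and regularity theorems of Allard \cite{Al} apply to
it. In particular $\theta_N(y,r)$ is nondecreasing in $r$ if $y\in L$, and also for
$r<y_3$ if $y\notin L$. If $y\in L$ and it is constant, $N$ is a cone centered at
$y$. Blow-up and blow-down limits of $N$ are minimal cones. With no boundary, the
nonempty minimal cones are planes, $\YY$-cones and tetrahedral cones, with densities
$1$, $3/2$ and about $1.82$ \cite{Ta}.

The next lemma replaces almost monotonicity. It uses only that minimal cones have
finitely many densities.

\begin{lemma}\label{gap}
Let $E_k\to N$, $y_k\to y\in\Omega$ and $s_k\to0$. Suppose that $y\notin L$, or
that $y_k\in L$ for all $k$. Then $\limsup_k\theta_{E_k}(y_k,s_k)\le\theta_N(y)$.
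Consequently every limit of $(E_k-y_k)/s_k$ has density at most $\theta_N(y)$ at
infinity.
\end{lemma}

\begin{proof}
Otherwise $\theta_{E_k}(y_k,s_k)>a>\theta_N(y)$ along a subsequence, where $a$ is
not the density of a minimal cone. Choose $R$ with $\theta_N(y,2R)<a$, and with
$2R<y_3$ if $y\notin L$. Let $t_k$ be the largest $t\le R$ with
$\theta_{E_k}(y_k,t)\ge a$. By the convergence of measures and monotonicity for $N$,
$t_k\to0$. A limit $N'$ of $(E_k-y_k)/t_k$ satisfies
$\H^2(N'\cap\overline B(0,1))\ge\pi a$ and $\theta_{N'}(0,s)\le a$ for $s>1$. So its
blow-down limits are minimal cones of density $a$, a contradiction.
\end{proof}

We call a subset of $\R^3$ \emph{simple} if it is empty, a plane or a $\YY$-cone.

\begin{lemma}\label{small}
A minimal set in $\R^3$, with no boundary and with $\theta(\infty)\le3/2$, is
simple. A minimal set in $\Omega$ with $\theta(\infty)\le3/4$ is empty, or is a cone
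of type $\PP_+$ or $\YY_+$ centered on $L$.
\end{lemma}

\begin{proof}
Let $N$ be such a set, nonempty. In the second case $N$ meets $L$, since otherwise
it is stationary and $\theta_N(\infty)\ge1$. We are done if some point (of $L$, in
the second case) has density $\theta_N(\infty)$. Suppose that there is none.

In the first case, all points have density $1$, so $N$ is a smooth surface. Its
blow-downs converge to a $\YY$-cone, smoothly away from the spine. A generic large
disc transverse to the spine then meets $N$ in a compact one-dimensional manifold with
three boundary points, which is impossible. In the second case, all points of
$N\cap L$ have density $1/2$, so near $L$ the set $\widetilde N$ is a smooth surface
orthogonal to $L$. The blow-downs are of type $\YY_+$, and $N\cap\overline D(0,R)$
gives the same contradiction.
\end{proof}

\begin{lemma}\label{zoom}
Let $E_k\to N$, $z_k\to z\in\Omega$ and $s_k\to0$. Suppose that $z\notin L$ and
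$\theta_N(z)\le3/2$, or that $z\in L$ and $\theta_N(z)\le3/4$. Then every limit of
$(\widetilde E_k-z_k)/s_k$ is simple.
\end{lemma}

\begin{proof}
The first case follows from Lemmas \ref{gap} and \ref{small}. In the second, we may
assume $z_k\in\Omega$. Put $t_k=\max\{s_k,z_{k,3}\}$. By the same lemmas
$(E_k-z_k')/t_k\to N'$ with $\widetilde{N'}$ simple. This suffices if $t_k/s_k$ is
bounded. If not, apply the first case to this new sequence at the point $e_3$.
\end{proof}

\section{Separation properties near sliding minimal cones}\label{se:top}

Let $Q=\Omega\cap\overline B(0,1)$ and $S=\Omega\cap\partial B(0,1)$.

\begin{proposition}\label{top}
Let $E_k\to X$. The following statements hold for $k$ large.
\begin{enumerate}
\item[(i)] If $X=L\cup\PP_+$ or $X=L\cup\YY_+$, then $D(0,1)\subset E_k$.
\item[(ii)] If $X=V_\alpha$, $0\le\alpha\le\pi/6$, no path in $Q\setminus E_k$ joins
$0$ to $e_3$.
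\item[(iii)] If $X=V_\alpha$, $0<\alpha\le\pi/6$, no path in $Q\setminus E_k$ joins
the points $a_\pm=(\pm\cos\frac\alpha2,0,\sin\frac\alpha2)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We begin with a comparison principle. Let $Z\subset Q$ be compact. Let $g$ be a
Lipschitz map from a neighborhood of $X\cap S$ in $S$ to $Z$, equal to the identity on
$X\cap S$. Suppose that, for infinitely many $k$, $g$ extends to a locally Lipschitz
map $g_k$ into $Z$, whose domain includes a neighborhood of $E_k\cap Q$ in $Q$, and
which sends points of $L$ to $L$. Then
\begin{equation}\label{eq:compare}
\H^2(X\cap Q)\le\H^2(Z).
\end{equation}
Indeed, deform $E_k$ by $g_k$ in $Q$, and by
$g(z/|z|)+\frac{|z|-1}{w}\big(z-g(z/|z|)\big)$ for $1\le|z|\le1+w$. The second map is
locally $C$-Lipschitz in the $w$-neighborhood of $X$, with $C$ independent of $w$. So
the shell contributes at most $Cw$ for $k$ large. We let $k\to\infty$ and then $w\to0$.

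Our sets $Z$ will be biLipschitz images of finite polyhedra, hence Lipschitz
neighborhood retracts. A continuous extension with values in $Z$ can therefore be
replaced by a locally Lipschitz one.

Let $X^\eta$ be the union of the segments from $\eta e_3$ to the points of $X\cap S$.
It is contractible, and
\[
\H^2(X^\eta)=\frac12\int_{X\cap S}\big(1-\eta z_3+O(\eta^2)\big)\,d\H^1 .
\]
If $X\ne L$, we fix $\eta>0$ so small that $\H^2(X^\eta)<\H^2(X\cap Q)$.

(i) Suppose that $a_k\in D(0,1)\setminus E_k$. Take $Z=X^\eta$, which contains the
equator $S\cap L$. Extend the identity of $X\cap S$ to a Lipschitz map $g:S\to Z$. On
$D(0,1)\setminus\{a_k\}$, let $g_k$ be the radial projection from $a_k$ onto the
equator. As $Z$ is contractible, these maps extend to $Q\setminus\{a_k\}$. This
contradicts \eqref{eq:compare}.

In (ii) and (iii), we may take the path to be a simple polygonal arc $\gamma$ which
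meets $\partial Q$ only at its ends $a,b$. Close it up outside $Q$. The linking number
with this loop is a class in $H^1(Q\setminus\gamma;\mathbb Z)$ which restricts to a
generator of $H^1(\partial Q\setminus\{a,b\};\mathbb Z)$. So, if $Z$ is homotopy
equivalent to a circle, every map $g:\partial Q\setminus\{a,b\}\to Z$ extends to
$Q\setminus\gamma$ up to homotopy. By the homotopy extension property, $g$ itself
extends. It remains to choose $Z$ and $g$ so that \eqref{eq:compare} fails.

(ii) Let $Z$ be the part of $S$ on or below $X$. Its area is $4\alpha<\pi$. Let $g$ be
the retraction along meridians on $S\setminus\{e_3\}$, and $g(z)=z/|z|$ on
$D(0,1)\setminus\{0\}$.

(iii) Let $Z=X^\eta\cup[-e_2,e_2]$. On $Q\cap L$ put $g(z)=z_2e_2$. On the lune of $S$
above $X$, let $g$ be a Lipschitz map into $X^\eta$ equal to the identity on $X\cap S$.
Now $g$ is defined on the boundaries of the two other lunes, and we extend it to them by
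radial projection from their centers $a_\pm$.
\end{proof}

\section{Sliding minimal sets of density one in a half space}\label{se:liouville}

Let $\mathcal V$ consist of the horizontal planes in $\Omega$, and of the images, under
isometries of $\Omega$, of the cones $V_\alpha$, $0<\alpha\le\pi/6$, and of the
truncated $\YY$-cones
\[
(V_{\pi/6}+ae_3)\cup\{z_1=0,\ 0\le z_3\le a\},\qquad a>0 .
\]
Each $N\in\mathcal V$ consists of the graph of a $\frac1{\sqrt3}$-Lipschitz function
$u_N:L\to[0,\infty)$ and at most one wall below it.

\begin{theorem}\label{liouville}
Every minimal set $E\subset\Omega$ with $\theta_E(\infty)=1$ belongs to $\mathcal V$.
\end{theorem}

If $E\cap L=\emptyset$, then $E$ is stationary in $\R^3$, and so it is a plane. If a
point of $L$ has density $1$, then $E$ is a cone, listed in \eqref{eq:list}. \emph{For
the rest of this section we assume that $E\cap L$ is not empty and that all its points
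have density $1/2$ or $3/4$.}

For any minimal set $N$, the formula
\begin{equation}\label{eq:mu}
\int\psi\,d\mu_N=-\int_N\dv_N(\psi e_3)\,d\H^2,\qquad\psi\in C^1_c(\R^3),
\end{equation}
defines a positive measure on $N\cap L$. Indeed, the right side depends only on
$\psi|_L$, and multiplying $\psi\ge0$ by a steep decreasing cutoff in $z_3$ shows that it
is nonnegative. We have $\mu_N(B(y,r))\le Cr$. For $V_\alpha$, the measure is
$2\sin\alpha$ times length on the spine. If minimal sets converge, so do their varifolds,
because by Allard's compactness theorem the limit varifold is rectifiable and so is
determined by its weight. Hence the measures \eqref{eq:mu} converge too.

By Allard's regularity theorem, $\widetilde E$ is smooth and orthogonal to $L$ near points
of density $1/2$. Applied to blow-ups, the same theorem shows that the points of density
$3/4$ form a discrete set. Therefore
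\begin{equation}\label{eq:length}
\mu:=\mu_E=\H^1|_{E\cap L}.
\end{equation}

Let $V_\alpha$, $\alpha>0$, be the limit of rotated blow-downs $E_k$ of $E$. By
Proposition \ref{top}(iii), $E_k$ meets each segment
$[-\frac12,\frac12]\times\{t\}\times\{0\}$ with $|t|\le\frac12$. Then \eqref{eq:length}
gives $2\sin\alpha\ge1$, that is, $\alpha=\pi/6$. For a radial bump function $\psi$, the
quantity $r^{-1}\int\psi(z/r)\,d\mu$ is continuous in $r$. So either all blow-downs are
$L$, or all are rotations of $V_{\pi/6}$.

Let $A_0$ be the component of $\Omega\setminus E$ which contains $te_3$ for large $t$.
Proposition \ref{top}(ii), applied to blow-downs centered at any point of $L$, shows that
\begin{equation}\label{eq:dry}
A_0\cap L=\emptyset .
\end{equation}

\begin{lemma}
The blow-down limits of $E$ are not equal to $L$.
\end{lemma}

\begin{proof}
Suppose that they are, so that $\mu(B(0,R))=o(R)$. Given a small $\eta>0$, there is
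$\kappa\in(0,1)$ such that
\begin{equation}\label{eq:flat}
y\in E\cap L\ \text{ and }\ \mu(B(y,s))\le\kappa s\quad\Longrightarrow\quad
d_{y,10s}(E,L)\le\eta .
\end{equation}
Indeed, a limit of counterexamples is a minimal set $N\ni0$ with $\theta_N(\infty)\le1$
which is stationary in $B(0,1)$. Then $\theta_N(0)\ge1$, so $N$ is a cone of density $1$
with $\mu_N=0$, and $N=L$.

For $y\in E\cap L$ put $s(y)=\sup\{s:\mu(B(y,s))>\kappa s\}$. It is positive, since
$\mu(B(y,s))/s$ tends to $2$ or $3$ as $s\to0$. For $R$ large, $s(y)\le(R+|y|)/10$ for all
$y$. So those balls $\overline B(y,s(y))$ which meet $B(0,2R)$ lie in $B(0,4R)$. By the
$5r$-covering lemma, they are covered by balls whose radii have a sum at most
$5\kappa^{-1}\mu(B(0,4R))=o(R)$. Hence some circle $\partial D(0,r)$, $R<r<2R$, misses all
of them.

Let $p$ lie on this circle, let $y$ be a nearest point of $E\cap L$, and put $s=|p-y|$. As
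$s>s(y)$, \eqref{eq:flat} applies at $y$ with all radii at least $s$. So the part of $E$
above $D(p,s)$ has height at most $10\eta s$. In $B(p,s)$ the set $E$ is stationary, has
area at most $\pi s^2$, and comes within $10\eta s$ of $p$. By Allard's theorem, the part of
$E$ above a neighborhood of the circle is the graph of a smooth positive function.

Let $v$ solve the minimal surface equation in $D=D(0,r)$ with these boundary values. It is
positive and smooth on $\overline D$ \cite[Chapters 14--16]{GT}. Let $G$ be its graph and
$P=\overline D\times[0,\infty)$. Choose a Lipschitz map
$\Phi:\overline D\to G\cup[0,v(0)e_3]$ which is $(y,v(y))$ on $\partial D$, and is $0$ on a
smaller disc containing $E\cap D$. The deformation equal to $\Phi(z')$ on $E\cap P$ gives
$\H^2(E\cap P)\le\H^2(G)$.

On the other hand, the unit field $\xi=(-\nabla v,1)/\sqrt{1+|\nabla v|^2}$ is divergence
free in $P$. By \eqref{eq:dry}, $A_0\cap\partial P$ is exactly the part of $\partial P$ above
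$G$. The divergence theorem on $A_0\cap P$ gives
$\H^2(G)\le\int_{E\cap P}|\xi\cdot\nu|\,d\H^2$, where $\nu$ is a unit normal to $E$. For $R$
large, $D$ contains a point of density $1/2$. Near it $\nu$ is almost horizontal, so
$|\xi\cdot\nu|<1$. Thus $\H^2(G)<\H^2(E\cap P)$, a contradiction.
\end{proof}

So all blow-downs are rotations of $V_{\pi/6}$. At each large scale, the two sectors below
the approximating cone determine two components of $\Omega\setminus E$. Comparing nearby
scales, we see that this pair does not depend on the scale. The two components are distinct
by Proposition \ref{top}(iii), and they differ from $A_0$ by \eqref{eq:dry}. Call one of them
$A_1$, and put $A_2=\Omega\setminus(E\cup A_0\cup A_1)$. These sets have locally finite
perimeter. We put
\[
\omega_0=-e_3,\qquad\omega_1=\big(-\tfrac{\sqrt3}2,0,\tfrac12\big),\qquad
\omega_2=\big(\tfrac{\sqrt3}2,0,\tfrac12\big),\qquad n_i=e_2\times\omega_i .
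\]
Let $\mathcal R$ be the set of rotations $R$ with $Re_1\in L$. For $R\in\mathcal R$, define
$\beta_R$ on $E$ by
\[
\beta_R=1-\nu_{ij}\cdot R\frac{\omega_i-\omega_j}{\sqrt3}
=\frac12\Big|\nu_{ij}-R\frac{\omega_i-\omega_j}{\sqrt3}\Big|^2
\quad\text{on }\partial^*A_i\cap\partial^*A_j,
\]
where the normal $\nu_{ij}$ points from $A_i$ to $A_j$, and by $\beta_R=1$ elsewhere. The
excess is
\[
\Ex_R(W)=\int_{E\cap W}\beta_R\,d\H^2,\qquad
\ex(r)=r^{-2}\min_{R\in\mathcal R}\Ex_R(B(0,r)).
\]

Let $r_k\to\infty$ and $R_k\in\mathcal R$. Suppose that $R_k$ tends to a rotation about the
vertical axis, and that $E_k=R_k^{-1}E/r_k$ tends to $V_{\pi/6}$, with $A_1$ on the side
$z_1>0$. We work in these coordinates, write $t=z_2$, and denote by $\Ex$ the excess measure
of $E_k$ for $R=\id$. The half space becomes $\Omega_k=\{z_3\ge\lambda t\}$, with
$\lambda=\lambda_k\to0$; its boundary is $L_k$. By Allard's theorem, away from the $t$-axis
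$E_k$ consists of two graphs
\[
\{s\omega_i+te_2+u_i(s,t)n_i\},\qquad i=1,2,
\]
where $u_i=u_{i,k}\to0$ smoothly on compact subsets of $\{s>0\}$. On them
$d\Ex=(\sqrt{1+|\nabla u_i|^2}-1)\,ds\,dt$.

For an interval $I$, consider the solid
$P(\delta,I)=\{z\in\Omega_k:z\cdot\omega_1\le\delta,\ z\cdot\omega_2\le\delta,\ t\in I\}$.
Its sections are equilateral triangles of height $2\delta-\lambda t$. The side with outer
normal $\omega_i$ does not meet $A_i$; for $i=0$ this is \eqref{eq:dry}. Apply the divergence
theorem to the field $\omega_i/\sqrt3$ on $A_i\cap P(\delta,I)$, and sum over $i$. Since
$\omega_i\cdot\omega_j=-\frac12$ for $i\ne j$, we get
\begin{equation}\label{eq:calib}
\Ex(P(\delta,I))=\H^2(E_k\cap P(\delta,I))-\int_I(2\delta-\lambda t)\,dt .
\end{equation}
The right side tends to $0$ with $k$. Hence $\ex(r)\to0$ as $r\to\infty$.

From now on, $R_k$ realizes $\ex(10r_k)$, and we put
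$\eps^2=\eps_k^2=\Ex(B(0,10))=100\,\ex(10r_k)$. As $\eps\to0$, any limit of $R_k$ carries the
normals of the two faces of $V_{\pi/6}$ to those of the blow-down. So the preceding setting
applies along a subsequence.

Let $E^t=E_k\cap P(1,\{t\})$ and $b(t)=\H^1(E^t)-(2-\lambda t)$. By \eqref{eq:calib} and the
coarea formula, $\int_{-1}^1b\le\eps^2$. We identify each section with a subset of $e_2^\perp$.
Let $m^s(t)\in e_2^\perp$ be the vector with $m^s(t)\cdot n_i=u_i(s,t)$ for $i=1,2$.

\begin{lemma}\label{slices}
For $k$ large and almost every $t\in[-1,1]$, the set $E^t$ contains three arcs $\gamma_i$,
disjoint except for a common origin $c(t)$, which end on the sides with normals $\omega_i$. The
arc $\gamma_0$ may be a point. With arclength parameters,
\begin{equation}\label{eq:slice}
b(t)=\H^1\Big(E^t\setminus\bigcup_i\gamma_i\Big)+\frac12\sum_i\int|\dot\gamma_i-\omega_i|^2 .
\end{equation}
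Moreover $c\to0$ uniformly, and for each fixed $s\in(0,1]$ and $k$ large,
\begin{equation}\label{eq:center}
|c(t)-m^s(t)|^2\le Cs\,b(t).
\end{equation}
\end{lemma}

\begin{proof}
We use a standard fact of plane topology. If no component of a compact subset of a triangle meets
two given disjoint closed arcs of the boundary, then a path avoiding the set joins the two
complementary arcs.

The set $E^t$ meets the two upper sides at single points $q_1,q_2$. Take the arcs $\{q_1\}$ and
$\{q_2\}$. As $A_0$ is not connected to $A_1\cup A_2$, the points $q_1,q_2$ lie in the same
component of $E^t$. Next take the base and the upper arc from $q_1$ to $q_2$. As $A_1$ is not
connected to $A_2$, this component meets the base. When it has finite length it is arcwise
connected. We take an arc from $q_1$ to $q_2$, and an arc from the base stopped at its first point
$c$ on the former. Away from the axis $E^t$ consists of two simple curves, so $c\to0$. The
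distances from $c$ to the three sides add up to $2-\lambda t$, which gives \eqref{eq:slice}.

If $b(t)\le s$, then $\gamma_i$ reaches the point of the graph above $(s,t)$ after a length at most
$3s$. So \eqref{eq:center} follows from \eqref{eq:slice} and the Cauchy--Schwarz inequality. If
$b(t)>s$, it holds because $c$ and $m^s$ tend to $0$.
\end{proof}

\begin{proposition}\label{decay}
There is $\vartheta\in(0,1/4)$ such that $\ex(\vartheta r)\le\frac12\ex(10r)$ for all large $r$.
\end{proposition}

\begin{proof}
It is enough to show that, for any sequence as above with $\eps>0$ and any $\vartheta<1/4$, we have
$\limsup\eps^{-2}\ex(\vartheta r_k)\le C\vartheta^2$ along a subsequence, with an absolute constant
$C$. By interior estimates for the minimal surface equation, $(u_i-u_i(1,0))/\eps$ converges locally
smoothly in $(0,2)\times(-2,2)$ to a harmonic function $v_i$, and $\int|\nabla v_i|^2\le2$.

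Fix $a\in e_2^\perp$ with $a_3\ge0$. Fix a nonnegative
$\psi\in C_c^\infty([0,1)\times(-\frac12,\frac12))$ which is independent of $s$ near $s=0$. Below,
$\delta>0$ is small and fixed while $k\to\infty$. We call a quantity $q$ \emph{negligible} if
$\lim_{\delta\to0}\limsup_k\eps^{-2}|q|=0$.

\emph{Step 1. A new spine.} Put $\Lambda=|m^\delta-m^{\delta^2}|^2+\delta^2b$. By \eqref{eq:center},
$|c-m^\delta|^2\le C\Lambda$. The Cauchy--Schwarz inequality and the mean value property of
$\nabla v_i$ give
\[
\limsup_k\eps^{-2}\int_{-1}^1\big(\delta^{-1}\Lambda+\delta|(m^\delta)'|^2\big)dt
\le\delta+C\sum_i\int_{\{s<2\delta\}}|\nabla v_i|^2 ,
\]
so the integral on the left is negligible.

Choose $t_0\in(-1,-\frac34)$ and $t_N\in(\frac34,1)$ at which $b\le8\eps^2$. We also ask that, at these
two points, the one-sided averages of the measures $\H^1|_{E^t}$ over short intervals converge weakly to
the measure at that point. This holds almost everywhere. Then choose $t_0<t_1<\dots<t_N$, with gaps
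between $\delta$ and $5\delta$, such that $\sum_{0<j<N}\Lambda(t_j)\le\delta^{-1}\int\Lambda$ and
Lemma \ref{slices} applies at every $t_j$. At $t_0$ and $t_N$, \eqref{eq:center} gives
$|c-m^\delta|^2\le C\delta\eps^2$. So $\sum_j|c(t_j)-m^\delta(t_j)|^2$ is negligible.

Let $\bar c$ be the piecewise affine interpolation of the points $c(t_j)$ on $I=[t_0,t_N]$, and put
\[
p(t)=\bar c(t)+\eps\psi(0,t)a,\qquad m(t)=m^\delta(t)+\eps\psi(0,t)a .
\]
Since $\Omega_k$ is convex and $a_3\ge0$, we have $p(t)+te_2\in\Omega_k$. By the Poincar\'e inequality on
each gap,
\begin{equation}\label{eq:spine}
\int_I\big(\delta^{-1}|p-m|^2+\delta|p'|^2+\delta|m'|^2\big)dt\quad\text{is negligible.}
\end{equation}
For fixed $\delta$, the functions $p,m,p',m'$ tend to $0$ uniformly.

\emph{Step 2. Three faces.} We define functions $f_i(s,t)$ for $t\in I$ and
$p(t)\cdot\omega_i\le s\le s_i$, where $s_1=s_2=1$ and $s_0=-\lambda t$. Put $f_0=p\cdot n_0$. For
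$i=1,2$, put $f_i=u_i+\eps\psi\,a\cdot n_i$ when $s\ge\delta$, and let $f_i$ be affine in $s$ on
$[p\cdot\omega_i,\delta]$, with the value $p\cdot n_i$ at the left end. The three graphs meet along $p$.
By \eqref{eq:spine}, the Dirichlet integral of $f_0$, and those of $f_1,f_2$ over $\{s<\delta\}$, are
negligible.

We now modify the $f_i$ near $t_N$, so that their graphs contain all of $E^{t_N}$ except for a length
$C\eps^2$. Keep those points of $\gamma_i$ at which the uncentered maximal function of
$|\dot\gamma_i-\omega_i|^2$ is at most $10^{-4}$. By \eqref{eq:slice}, the other points have length at
most $C\eps^2$. The points kept, together with $c(t_N)=p(t_N)$ and with the part $s\ge\delta$ of
$\gamma_i$, lie on the graph of a $\frac1{50}$-Lipschitz function of $s$. We take it affine across the
gaps and, for $i=0$, constant after the last point. Write it as
$f_i(s,t_N)+g_i(s-p(t_N)\cdot\omega_i)$. Then $g_i(0)=0$, and $g_1,g_2$ vanish on $[2\delta,\infty)$.
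From \eqref{eq:slice} and \eqref{eq:center} we get $\int|g_i'|^2\le C\eps^2$, and so
$g_i^2\le C\delta\eps^2$. We add
\[
\big(1-|t-t_N|/\delta\big)_+\;g_i(s-p(t)\cdot\omega_i)
\]
to $f_i$. This term has Dirichlet integral at most $C\delta\eps^2$. We do the same at $t_0$. The new
$f_i$ tend to $0$ uniformly, and $|\nabla f_i|<1/8$.

The widths of the three domains add up to $2-\lambda t$. Hence the union $G$ of the graphs satisfies
\begin{equation}\label{eq:G}
\H^2(G)-\int_I(2-\lambda t)\,dt\le\frac12\sum_{i=1,2}\int_{[\delta,1]\times I}
|\nabla u_i+\eps(a\cdot n_i)\nabla\psi|^2+\text{negligible}.
\end{equation}

\emph{Step 3. The deformation.} Put
\[
\pi_0(z)=(z\cdot\omega_0)_+,\qquad
\pi_i(z)=\big(\min\{z\cdot\omega_i,\ 2z\cdot\omega_i-8|z\cdot n_i|\}\big)_+\quad(i=1,2).
\]
At each point at most one of these numbers is nonzero. For $z\in P(1,I)$, choose $i$ such that
$\pi_j(z-p(t))=0$ for $j\ne i$, and put
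\[
\Phi(z)=s\omega_i+te_2+f_i(s,t)n_i,\qquad s=p(t)\cdot\omega_i+\pi_i(z-p(t)).
\]
This is a $C$-Lipschitz retraction of $P(1,I)$ onto $G$. It does not change $z_3$ when $z_3\le p_3(t)$,
so it preserves $L_k$. It fixes $E_k$ near the two upper sides of $P(1,I)$, and
$\sup_{E_k}|\Phi-\id|\to0$.

We interpolate linearly between $\Phi$ and the identity for $t\in[t_N-\eta,t_N]$. There the Jacobian on
$E_k$ is at most $C+C\eta^{-1}|\Phi-\id|\,|\nabla^{E_k}t|$. By the coarea formula and the choice of $t_N$,
the upper limit as $\eta\to0$ of the area of the image of this slab is at most
\[
C\int_{E^{t_N}}|\Phi-\id|\,d\H^1\le C\eps^2\sup_{E_k}|\Phi-\id|=o(\eps^2).
\]
We do the same at $t_0$, and obtain a deformation of $E_k$. So
$\H^2(E_k\cap P(1,I))\le\H^2(G)+o(\eps^2)$. We use \eqref{eq:calib} and \eqref{eq:G}, and subtract the
excess of the graphs of $u_i$ over $\{s\ge\delta\}$. This gives
\[
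\Ex(P(\delta,I))\le\eps^2\Big(\ell(a)+|a|^2\int|\nabla\psi|^2\Big)+\text{negligible},\qquad
\ell(a)=\sum_{i=1,2}(a\cdot n_i)\int\nabla v_i\cdot\nabla\psi .
\]
Taking $a=0$, and then small multiples of a given $a$, we find that
\begin{equation}\label{eq:nocon}
\Ex\big(P(\delta,[-\tfrac34,\tfrac34])\big)\text{ is negligible},\qquad\text{and}\qquad
\ell(a)\ge0\text{ whenever }a_3\ge0 .
\end{equation}

\emph{Step 4. The opposite inequality.} Regard $\psi$ as a function near $E_k$, by setting
$s=\max\{z\cdot\omega_1,z\cdot\omega_2,0\}$. By Lemma \ref{slices}, $E_k\cap L_k$ meets almost every
section, and it does so near the axis. The normal component of $e_3$ along $L_k$ is
$(1+\lambda^2)^{-1/2}$, which is also the Lipschitz constant of $t$ on $L_k$. So \eqref{eq:mu} and
\eqref{eq:length} give
\[
\int_{E_k}\dv_{E_k}(\psi e_3)\,d\H^2=-\frac1{\sqrt{1+\lambda^2}}\int_{E_k\cap L_k}\psi\,d\H^1
\le-\int\psi(0,t)\,dt .
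\]
The integrand on the left is $e_3\cdot\nabla\psi-\nu_3\,\nu\cdot\nabla\psi$. On the graphs it equals
$\frac12\partial_s\psi+(e_3\cdot n_i)\nabla u_i\cdot\nabla\psi+O(|\nabla u_i|^2)$, and the two terms
$\frac12\partial_s\psi$ integrate to $-\int\psi(0,t)\,dt+O(\eps^2)$. In $P(\delta,I)$ it is at most
$C|\nu_2|\le C\sqrt{\beta_{\id}}$ in absolute value, so this part contributes at most $C\sqrt\delta\,\eps$.
Dividing by $\eps$ and passing to the limit, we get $\ell(e_3)\le0$.

With \eqref{eq:nocon}, this shows that the linear form $\ell$ vanishes. As $n_1$ and $n_2$ are independent,
$\int\nabla v_i\cdot\nabla\psi=0$ for each $i$ and all $\psi$ as above. So the even reflection of $v_i$ is
harmonic in $(-1,1)\times(-\frac12,\frac12)$, and $|\nabla^2v_i|\le C$ in the disc of radius $1/4$.

\emph{Step 5. A better rotation.} Let $q\in e_2^\perp$ satisfy $q\cdot n_i=\partial_tv_i(0)$ for $i=1,2$.
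A small rotation about $e_1$, followed by a small rotation about the normal of $L_k$, gives a rotation $S_k$
such that
\[
S_ke_1\in L_k,\qquad S_kn=n-\eps(q\cdot n)e_2+o(\eps)\quad\text{for unit vectors }n\perp e_2 .
\]
Thus $R_kS_k\in\mathcal R$. On the graphs, $\eps^{-2}\beta_{S_k}\to\frac12|\nabla v_i-\nabla v_i(0)|^2$,
because $\partial_sv_i(0)=0$. In $P(\delta,[-\frac34,\frac34])$ we have
$\beta_{S_k}\le2\beta_{\id}+C\eps^2$, whose integral is negligible by \eqref{eq:nocon}. Hence
$\limsup\eps^{-2}\Ex_{S_k}(B(0,\vartheta))\le C\vartheta^4$, as required.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{liouville}]
For $r$ large, $\ex(r)\le2^{-j}\ex((10/\vartheta)^jr)\to0$, so $\ex(r)=0$. Thus $\eps_k=0$. The $u_i$ are
constant, and $\nu_2=0$ almost everywhere on $E_k\cap B(0,10)$. By Lemma \ref{slices}, almost every $E^t$
consists of three segments with directions $\omega_i$, issuing from the fixed point $m^1$. Since $E_k$ is
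reduced, in the interior of $P(1,[-1,1])$ it coincides with a $\YY$-cone whose spine meets $\Omega_k$.
Letting $k\to\infty$, we get $E=Y\cap\Omega$ for a single $\YY$-cone $Y$. Its blow-down is a rotation of
$V_{\pi/6}$, so $E$ is a truncated $\YY$-cone.
\end{proof}

\section{Reifenberg's theorem with a variable scale}\label{se:reif}

We call a homeomorphism $\phi$ of $\R^3$ an \emph{$(\eta,T)$-map} if $\|\phi-\id\|_\infty\le\eta T$ and
\[
\frac1{1+\eta}\Big(\frac{|y-z|}T\Big)^{1+\eta}\le\frac{|\phi(y)-\phi(z)|}T
\le(1+\eta)\Big(\frac{|y-z|}T\Big)^{\frac1{1+\eta}}\qquad\text{for }|y-z|\le T .
\]
For small $\eta$, the inverse of such a map and the composite of two of them are $(C\eta,T)$-maps.

\begin{lemma}\label{flow}
Let $\xi$ be a continuous vector field on $\R^3$ depending on $t\in(0,T]$. Suppose that $|\xi|\le\eta\le1/4$
and that $\xi(\cdot,t)$ is $\eta/t$-Lipschitz. Then its flow from time $T$ to time $t$ converges uniformly,
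as $t\to0$, to a $(C\eta,T)$-map.
\end{lemma}

\begin{proof}
The convergence and the bound on the displacement follow from $|\xi|\le\eta$. Let $d(t)$ be the distance
between two trajectories, with $0<d=d(T)\le T$. By Gronwall's lemma,
$(t/T)^\eta d\le d(t)\le(T/t)^\eta d$. So $d(t_*)=t_*$ for some $t_*$, and
$(d/T)^{1/(1-\eta)}\le t_*/T\le(d/T)^{1/(1+\eta)}$. Finally $|d(0)-t_*|\le2\eta t_*$. The limit map is
injective and at bounded distance from the identity, hence a homeomorphism.
\end{proof}

We now smooth a closed set $F$. Fix a smooth radial function $\varrho\ge0$, supported in $\overline B(0,1)$,
with negative radial derivative for $0<|w|<1$. Fix a smooth $\chi:[0,\infty]\to[0,1]$, equal to $0$ on
$[0,\frac1{100}]$ and to $1$ on $[\frac1{50},\infty]$. The \emph{cells} of a simple set are the components of
its complement; they are convex.

Suppose that $d_{z,10r}(F,N)\le\eps$, with $N$ simple and $\eps$ small. For $|y-z|<r$, $r/2<s<2r$ and each
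cell $A$ of $N$, put
\[
f_A(y,s)=s^{-3}\int_A\varrho\Big(\frac{w-y}s\Big)\,\chi\Big(\frac{\dist(w,F)}s\Big)\,dw .
\]
We call $(y,s)$ a \emph{tie} of $F$ if $\max_Af_A(y,s)$, which is positive, is attained at least twice. This
notion does not depend on $z$, $r$ or $N$. Indeed, two points at which the integrand is nonzero lie in the
same cell if and only if the segment between them stays at distance more than $s/200$ from $F$.

\begin{lemma}\label{chart}
If $F=N$, then $(y,s)$ is a tie if and only if $y\in N$. In general there is a smooth map $\Psi(y,s)$, defined
for $|y-z|<cr$ and $|s-r|<cr$, such that $(y,s)$ is a tie if and only if $\Psi(y,s)\in N$, and
\[
|D^j(\Psi(y,s)-y)|\le C\eps r^{1-j},\qquad j=0,1,2 .
\]
Here $c$ and $C$ are absolute constants.
\end{lemma}

\begin{proof}
Assume that $z=0$ and $r=1$. Let $f_A^0$ be defined with $N$ in place of $F$. Then
$\|f_A-f_A^0\|_{C^3}\le C\eps$. Any two cells $A,A'$ are exchanged by a reflection $w\mapsto\bar w$ which
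preserves $N$, and whose mirror separates them and contains their common face. Thus
\[
(f_A^0-f_{A'}^0)(y,s)=s^{-3}\int_A\Big[\varrho\Big(\frac{w-y}s\Big)-\varrho\Big(\frac{\bar w-y}s\Big)\Big]
\chi\Big(\frac{\dist(w,N)}s\Big)dw .
\]
For $y\in\overline A$ this is positive, unless $y$ is on the mirror. In that case it vanishes, and its gradient
in $y$ is a nonzero normal to the mirror. The first assertion follows.

Fix a simple set $N_0$, and let $A_0,\dots,A_j$, $j\le2$, be its cells whose closures contain $0$. For $N$ near
$N_0$ and $(y,s)$ near $(0,1)$, only the corresponding cells of $N$ can realize the maximum. So ties are
determined by the $j$ differences $f_{A_i}-f_{A_0}$, whose gradients in $y$ are independent. Complete these
differences by $3-j$ linear functions to a local diffeomorphism $G_s(y)$. Define $G_s^0$ from the $f_A^0$ in the
same way. Then $\Psi(\cdot,s)=(G^0_s)^{-1}\circ G_s$ has the required properties. The constants are uniform
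because the simple sets form a compact family for local convergence.
\end{proof}

\begin{proposition}\label{reif}
Let $F=\sigma(F)$ be closed. Let $\rho=\rho\circ\sigma:\R^3\to[0,T/2]$ be continuous, and smooth on $\{\rho>0\}$
with $|\nabla\rho|+\rho|\nabla^2\rho|\le1$. Suppose that, whenever $0<s\le\rho(z)$,
\begin{equation}\label{eq:reif}
d_{z,10s}(F,N)\le\eps\quad\text{for some simple set }N .
\end{equation}
If $\eps$ is small, there is a $(C\eps,T)$-map which preserves $\Omega$ and $L$, fixes $\{\rho=0\}$ pointwise,
and maps
\[
M=(F\cap\{\rho=0\})\cup\{z:\rho(z)>0\text{ and }(z,\rho(z))\text{ is a tie of }F\}
\]
onto $F$.
\end{proposition}

\begin{proof}
Let $\beta$ be smooth, with $\beta(a)=a$ for $a\le1/2$, $\beta(a)=1$ for $a\ge2$, and
$\frac12\min\{a,1\}\le\beta(a)\le\min\{a,1\}$. Where $\rho>0$, put $r(z,t)=\rho(z)\beta(t/\rho(z))$. Then
$|Dr|+r|D^2r|\le C$. Define $M_t$ like $M$, with the ties $(z,r(z,t))$. Then $M_T=M$. By Lemma \ref{chart}, $M_t$
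is closed and lies within Hausdorff distance $C\eps t$ of $F$.

Near each $(z,t)$ with $\rho(z)>0$, in a ball of radius $cr(z,t)$, we have
$M_t=\{y:\widehat\Psi(y,t)\in N\}$, where $\widehat\Psi(y,t)=\Psi(y,r(y,t))$. Put
$\xi=-(D_y\widehat\Psi)^{-1}\partial_t\widehat\Psi$ in this ball. Then $\partial_t+\xi$ is tangent to the faces
and to the edges of $\bigcup_tM_t\times\{t\}$. Also $|\xi|+r|D_y\xi|\le C\eps$, and $\xi=0$ where $t\ge2\rho$.

The tangency conditions are affine in $\xi$. So all these properties persist when we glue the local fields by a
partition of unity at scale $r$, and then average the result with its reflection. Extend $\xi$ by $0$ to
$\{\rho=0\}$. On its support $r\ge t/4$, so Lemma \ref{flow} applies. The flow commutes with $\sigma$ and carries
$M$ onto $M_t$. Its limit carries $M$ onto $F$.
\end{proof}

Let $X$ be one of the cones $\widetilde\PP_+$, $\widetilde\YY_+$, $\widetilde\TT_+$. Fix a small absolute constant
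$\kappa>0$. Then, in each ball $B(z,20\kappa|z|)$, $X$ coincides with a simple set which is invariant under
dilations about $0$. Fix also a smooth $\chi_0:[0,\infty)\to[0,1]$, equal to $1$ on $[0,10]$ and to $0$ on
$[20,\infty)$.

\begin{corollary}\label{cone}
Let $F=\sigma(F)$ be closed, with $0\in F$. Suppose that \eqref{eq:reif} holds for $|z|\le20r$ and
$0<s\le\kappa|z|$. Suppose also that, for each $s\le100r$, $d_{0,s}(F,X_s)\le\eps$ for some rotation $X_s$ of $X$
about the vertical axis. If $\eps$ is small, there is a $(C\eps,4r)$-map $\phi$ which preserves $\Omega$, $L$ and
$0$, such that $\phi^{-1}(F)$ coincides with $X_{100r}$ in $B(0,4r)$.
\end{corollary}

\begin{proof}
Put $T=4r$ and $X=X_{100r}$. Apply Proposition \ref{reif} with $\rho=\kappa|z|\chi_0(|z|/r)$. It remains to
straighten $M$. Let $F'=(F\cap\overline B(0,20r))\cup(X\setminus B(0,20r))$. In each ball $B(z,10\kappa|z|)$, $F'$
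is $C\eps$-close to a dilation invariant simple set. Let $M'$ consist of $0$ and of the points $z$ such that
$(z,\kappa|z|)$ is a tie of $F'$. Then $M'=M$ in $B(0,10r)$, and $M'=X$ outside $B(0,30r)$.

In a chart $\widehat\Psi(z)=\Psi(z,\kappa|z|)$, write $(D\widehat\Psi)^{-1}\widehat\Psi(z)=z+\zeta(z)$. This field
is tangent to the faces and edges of $M'$, and $|\zeta|/|z|+|D\zeta|\le C\eps$. Outside $B(0,30r)$ we may take
$\zeta=0$. Gluing and symmetrizing, we get one field $\zeta$ with these properties, supported in $B(0,40r)$. The
flow of $\xi(z,t)=-T^{-1}\zeta(Tz/t)$ carries $M'$ onto $(t/T)M'$, which tends to $X$ as $t\to0$. By
Lemma \ref{flow}, a $(C\eps,T)$-map carries $M'$ onto $X$. We compose its inverse with the map of
Proposition \ref{reif}.
\end{proof}

\section{Regularity of sliding almost minimal sets}

We prove Theorem \ref{main}. The map $f$ of Lemma \ref{flatten} is $C^1$ with $Df(0)=\id$. So we may assume that
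$\Sigma=\Omega$ and that $E$ is asymptotically minimal. It is enough to find, for each small $\eps$ and all small
$r$, a $(C\eps,4r)$-map $\phi$ which preserves $\Omega$, $L$ and $0$, such that $\phi^{-1}(E)=Z$ in $B(0,2r)$. We
apply Section \ref{se:reif} to $F=\widetilde E\cap\overline B(0,R)$, with $R$ small and fixed.

\begin{lemma}\label{density}
The density $\theta=\theta_E(0)$ exists, and the blow-up limits of $E$ at $0$ are minimal cones of density
$\theta$. If $y_k\in L$, $y_k\to0$ and $s_k\to0$, every limit of $(E-y_k)/s_k$ has density at most $\theta$ at
infinity.
\end{lemma}

\begin{proof}
Let $\theta=\liminf_{r\to0}\theta_E(0,r)$. Given $y_k$ and $s_k$, choose $r_k\to0$ with
$\theta_E(0,r_k)\to\theta$ and $|y_k|+s_k=o(r_k)$. Any limit $N$ of $E/r_k$ has
$\theta_N(0)\le\theta_N(0,1)\le\theta$. By Lemma \ref{gap}, $\limsup\theta_E(y_k,s_k)\le\theta$. This proves the
last assertion and, with $y_k=0$, the existence of the density. The blow-up limits have constant density ratio, so
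they are cones.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} when $\theta\in\{1/2,3/4,d_+\}$]
By \eqref{eq:list}, all blow-ups are rotations of one cone. So the second assumption of Corollary \ref{cone} holds
for small $r$. Suppose that \eqref{eq:reif} fails at points $z_k\to0$ of $\Omega$, with radii $s_k\le\kappa|z_k|$.
The sets $E/|z_k|$ tend to such a cone. If $s_k/|z_k|$ has a positive limit, this contradicts the choice of
$\kappa$. If it tends to $0$, this contradicts Lemma \ref{zoom}. So Corollary \ref{cone} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} when $\theta\in\{3/2,7/4\}$]
By Proposition \ref{top}(i), $E$ contains $L$ near $0$. As in \cite{F18}, we pass to
$E'=\overline{E\setminus L}$.

We claim that $\H^2(E'\cap L)=0$ near $0$. At almost every point of $L$, the set $E\setminus L$ has density $0$.
So, if the claim fails, there are $y_k\in E'\cap L$ with $y_k\to0$ and $\theta_E(y_k)=1$. Choose $r_k\to0$ with
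$\theta_E(y_k,r_k)\to1$, and $z_k\in E\setminus L$ with $|z_k-y_k|=o(r_k)$. Apply Lemma \ref{gap} to
$(E-y_k)/r_k$. It shows that a limit $N$ of $(E-z_k')/z_{k,3}$ has $\theta_N(\infty)\le1$. But $N$ is reduced and
contains $L$ and $e_3$, so $\theta_N(0,2)>1$. This proves the claim.

Let $\varphi$ be a deformation of $E'$ in a ball $B$ near $0$. As in the proof of Lemma \ref{flatten}, we may assume
that it extends to a deformation of $\Omega$ in $4B$. We apply \eqref{eq:epsmin} to $E$ and subtract
$\H^2(L\cap4B)$ from both sides. This shows that $E'$ is asymptotically minimal. Its density is $1/2$ or $3/4$, so
the previous case applies to $E'$. The resulting map preserves $L$, and so it works for $E=E'\cup L$.
\end{proof}

Suppose now that $\theta=1$. The blow-ups are rotations of cones $V_\alpha$. So we may choose $R$ such that
$z_3\le\frac35|z'|$ on $E\cap\overline B(0,R)$. For $y\in L$ we put
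\[
H(y)=\max\big\{(z_3-|z'-y|)_+:z\in E\cap\overline B(0,R)\big\}.
\]
This function is $1$-Lipschitz, $H(y)\le\frac35|y|$, and $z_3\le H(z')$ on $E\cap\overline B(0,R)$. If $H(y)>0$,
the maximum is attained at a point with $|z|\le3|y|$.

\begin{lemma}\label{height}
Let $y_k\in L$, $y_k\to0$, $s_k\to0$ and $H(y_k)/s_k\to a<\infty$. Then every limit $N$ of $(E-y_k)/s_k$ belongs to
$\mathcal V$, and $u_N(0)=a$.
\end{lemma}

\begin{proof}
The set $N$ lies in $\{z_3\le a+|z'|\}$, so it is not of type $\PP_+$ or $\YY_+$. By Lemmas \ref{density} and
\ref{small} and Theorem \ref{liouville}, either $N$ is empty, or $N\in\mathcal V$ and $u_N(0)\le a$. In particular,
a nonempty limit $N'$ at scales $t_k\to0$ with $t_k/s_k\to\infty$ belongs to $\mathcal V$ and has $u_{N'}(0)=0$.

If $N$ is empty, take $t_k=\dist(y_k,E)$. Then $\dist(0,N')=1$, although $0\in N'$. So $N\in\mathcal V$.

Suppose that $a>0$, and let $z_k$ realize $H(y_k)$. If $|z_k-y_k|/s_k\to\infty$, take $t_k=|z_k-y_k|$. Then $N'$
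contains a unit vector with $z_3=|z'|$, which is impossible. So $(z_k-y_k)/s_k$ tends to a point $z\in N$, and
$a+|z'|=z_3\le u_N(z')\le u_N(0)+|z'|$. Hence $u_N(0)=a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} when $\theta=1$]
Given $\eps$, the following statements hold for $y\in L$ close enough to $0$.
\begin{enumerate}
\item[(a)] If $H(y)=0$, then $y\in E$, and no other point of $F$ projects to $y$.
\item[(b)] If $H(y)>0$, then $d_{y,10H(y)}(E,N)\le\eps$ for some $N\in\mathcal V$ with $u_N(y)=H(y)$.
\item[(c)] Condition \eqref{eq:reif} holds whenever $z'=y$ and $0<s\le H(y)/100$.
\end{enumerate}
Each is proved by taking a sequence of counterexamples $y_k\to0$. For (a), apply Lemma \ref{height} at the scale
$\dist(y_k,E)$. For (b) and (c), apply it at the scale $H(y_k)$. The limit $N$ then has $u_N(0)=1$, so
$\widetilde N$ coincides with a simple set in each ball of radius $1/5$ centered on the vertical axis. This gives (c)
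directly if $s_k/H(y_k)$ has a positive limit, and by Lemma \ref{zoom} if it tends to $0$. Here we may assume
$|z_3|\le2H(y)$, since otherwise $B(z,10s)$ misses $F$.

A Whitney partition of unity gives a function $H_1$, comparable to $H$ and smooth on $\{H>0\}$, with
$|\nabla H_1|+H|\nabla^2H_1|\le C$. Put $\rho(z)=\kappa H_1(z')\chi_0(|z|/r)$. If the absolute constant $\kappa$ is
small enough, (c) allows us to apply Proposition \ref{reif} with $T=4r$, for all small $r$. It remains to study
$M\cap\Omega\cap B(0,10r)$ above $D(0,5r)$.

Above $\{H=0\}$, this set is $\{H=0\}$, by (a). Let $H(y)>0$, and let $N$ be as in (b). No point of $M$ above $y$ has
height greater than $(1+C\eps)H(y)$. By Lemma \ref{chart}, in a ball of radius $cH(y)$ about any point of
$[y,y+2H(y)e_3]$, we have $M=\widehat\Psi^{-1}(\widetilde N)$, where
$|D^j(\widehat\Psi-\id)|\le C\eps H(y)^{1-j}$ for $j\le2$. So the faces of $M$ are of two kinds: gentle faces, of
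slope at most $\frac1{\sqrt3}+C\eps$, and steep faces, which are within an angle $C\eps$ of the vertical.

Above $y$, the closed gentle faces can occur only in the chart about $y+H(y)e_3$, where they form a graph. So these
faces, together with $\{H=0\}$, form the graph of a continuous function comparable to $H$. By the bound on the slope,
this function is $\frac23$-Lipschitz. The steep faces lie below this graph. They are smooth and transverse to $L$, and
above $\{H>0\}$ their only edges are on the graph.

We now make the steep faces vertical. In a chart in which the wall of $\widetilde N$ appears, let $\{\ell=0\}$ be its
plane, with $\ell$ affine. Put $v=\ell\circ\widehat\Psi$ and $\zeta=-\partial_3v\,\nabla'v/|\nabla'v|^2$, where
$\nabla'$ is the horizontal gradient. In the other charts put $\zeta=0$. Gluing and cutting off, we get a horizontal
field $\zeta$, supported in $\{|z'|\le5r,\ z_3\le2H(z')\}$, with $|\zeta|+H|D\zeta|\le C\eps$, such that $e_3+\zeta$
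is tangent to the steep faces above $D(0,4r)$.

Let $\psi(y+te_3)$ be the position at time $t$ of the integral curve of $e_3+\zeta$ which starts from $y$. This curve
meets the support of $\zeta$ only for $t\le3H(y)$. So $|\psi-\id|\le C\eps H$, and $|D\psi-\id|\le C\eps$ where $H>0$.
Hence $\psi-\id$ is $C\eps$-Lipschitz on $\Omega$. Extended by reflection, $\psi$ is a $(C\eps,4r)$-map which fixes $L$.

Above $D(0,3r)$, the set $Z=\psi^{-1}(M\cap\Omega\cap B(0,10r))$ consists of the graph of a $1$-Lipschitz function $u$
with $\{u=0\}=\{H=0\}$, and of faces tangent to $e_3$. A vertical line which meets such a face stays in it from $L$ up
to the graph. So $Z=Z(u,\Gamma)$, where $\Gamma$ is the trace of the steep faces on $L$. We compose $\psi$ with the map
of Proposition \ref{reif}.
\end{proof}

\section{Existence of almost minimal sets with a given tent}

\begin{proof}[Proof of Theorem \ref{converse}]
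Let $Z(u_0,\Gamma)$ be a tent, and put $K=\{u_0=0\}$ and $O=D\setminus K$. We construct a Lipschitz function $u\ge0$
with zero set $K$ such that $E=Z(u,\Gamma)$ is sliding almost minimal near $0$. This suffices: on each vertical half
line, we map $[0,u_0]$ linearly onto $[0,u]$ and translate the rest.

Choose a smooth $w:O\to(0,\frac1{10})$ with $|\nabla w|\le\frac1{100}$ and
$w\le\frac1{100}\dist(\cdot,L\setminus O)$. We take it so small that, for $y\in\Gamma$, the set
$\Gamma\cap D(y,10w(y))$ is a single arc with curvature at most $1/(100w(y))$. Choose a smooth $m:O\to(0,\infty)$ with
$m+|\nabla m|+|\nabla^2m|\le w^3$, whose normal derivative vanishes on $\Gamma$. A locally finite sum of small multiples
of suitable bump functions will do. Let $\chi_1:\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,1]$ and to $1$ on
$[2,\infty)$. With $d=\dist(\cdot,\Gamma)$, put $u=w=0$ on $K$ and
\[
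u=m+\sqrt{\frac{1+|\nabla m|^2}3}\;d\,\chi_1\Big(\frac{\log d}{\log w}\Big)\quad\text{on }O .
\]
The last term is $0$ on $\Gamma$ and wherever $d\ge w$. Almost everywhere in $O$,
\begin{equation}\label{eq:grad}
\Big|\nabla u-\frac1{\sqrt3}\chi_1\Big(\frac{\log d}{\log w}\Big)\nabla d\Big|\le\frac C{|\log w|}.
\end{equation}
So $u$ is Lipschitz. The square root is chosen so that the three faces above $\Gamma$ meet at exactly $120^\circ$.

Let $z_k\in E$ converge to a point $z$ above $D$, and let $r_k\to0$. We rescale $E$ by $1/r_k$, about $z_k'$ if
$z_{k,3}/r_k$ is bounded and about $z_k$ otherwise. We claim that, along a subsequence, the area measures of the
rescaled sets $E_k$ converge to that of a set $N$ which is a plane, a $\YY$-cone, a cone of type $\PP_+$, or a member
of $\mathcal V$. This is clear if $z'\in O$. Suppose that $z'\in K$, and put $w_k=w(z_k')\to0$.

If $r_k=o(w_k)$, the rescaled curves $\Gamma$ either disappear or converge in $C^1$ to a line. Off this line,
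$\chi_1(\log d/\log w)$ converges to a constant $a\in[0,1]$. By \eqref{eq:grad}, up to a vertical translation the roof
converges, with its gradient, to a plane, or to $V_\alpha$ with $\tan\alpha=a/\sqrt3$. In the second case, if the height
of the rescaled wall does not tend to $0$, then $r_k\le Cw_k^3$, and so $a=1$. The claim follows.

If $w_k\le Cr_k$, then $w=O(r_k)$ on each disc $D(z_k',Rr_k)$. For $y\in O$ in this disc, \eqref{eq:grad} shows that the
mean of $|\nabla u|$ on $D(y,w(y))$ tends to $0$, uniformly in $y$. The walls above $D(y,w(y))$ have area at most
$Cw(y)^4$. Also $\nabla u=0$ almost everywhere on $K$. By the $5r$-covering lemma, the claim holds with a horizontal
plane.

In all cases $N=N_1\times\R e$, where $e$ is a unit vector and $N_1\subset e^\perp$. Let $P=\Delta\times I$ be a large
prism, where the convex polygon $\Delta\subset e^\perp$ has a side orthogonal to each unbounded branch of $N_1$. By the
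description above, $E_k\cap P$ contains a homeomorphic copy $G_k$ of $\mathcal T\times I$, where $\mathcal T$ is a
segment or a tripod. Its two ends lie in the ends of $P$. For each leaf $l$ of $\mathcal T$, the arc $\{l\}\times I$ lies
in the corresponding side of $P$, or in $L$. When $N=V_\alpha$ with $\alpha>0$, the third branch of the tripod is the
short wall.

Let $\varphi_k$ be a deformation of $E_k$ in a fixed ball, far from these sides and ends. For $t$ interior to $I$, the
closed set $\{\varphi_k\cdot e=t\}$ separates the two ends of $G_k$. As $\mathcal T\times I$ is unicoherent, this set
contains a continuum which separates them, and which therefore meets every arc $\{l\}\times I$. Its image is a continuum
in the plane $\{z\cdot e=t\}$ which touches the same sides as $N_1$, and touches $L$ if $N_1$ has an endpoint or a corner
there. Such a continuum has length at least $\H^1(N_1\cap\Delta)$. This is clear when $\mathcal T$ is a segment. For a
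$\YY$-cone, truncated or not, it follows as in \eqref{eq:slice}. For $V_\alpha$, with sides at distance $R$ from the
vertex, a tripod with center $c$ has length at least $2R+(1-2\sin\alpha)c_3\ge2R$. By the coarea formula,
\[
\H^2(\varphi_k(E_k\cap P))\ge\H^2(N\cap P)=\H^2(E_k\cap P)-o(1).
\]

Let $h(\delta)$ be the smallest $\eps$ such that \eqref{eq:epsmin} holds for $E$ in all balls of radius at most $\delta$
centered in a fixed small neighborhood of $0$. The sequences above were arbitrary, so $h(\delta)\to0$ as $\delta\to0$.
Thus $E$ is sliding almost minimal near $0$, with the gauge function $h$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Al} W.~K. Allard, On the first variation of a varifold, Ann. of Math. 95 (1972), 417--491.
\bibitem{AP} L. Ambrosio and E. Paolini, Partial regularity for quasi minimizers of perimeter, Ricerche Mat. 48
(1999), suppl., 167--186.
\bibitem{CL} M. Caselli and Z. Lihn, Tetrahedral points and classification of Almgren-minimizing sets in $\R^3$,
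arXiv:2610.24362.
\bibitem{Ca} E. Cavallotto, Sliding minimal cones in the 3-dimensional half-space, arXiv:1807.09598.
\bibitem{D09} G. David, H\"older regularity of two-dimensional almost-minimal sets in $\R^n$, Ann. Fac. Sci.
Toulouse Math. 18 (2009), 65--246.
\bibitem{D19} G. David, Local regularity properties of almost- and quasiminimal sets with a sliding boundary
condition, Ast\'erisque 411 (2019); arXiv:1401.1179.
\bibitem{D22} G. David, A local description of 2-dimensional almost minimal sets bounded by a curve, Ann. Fac. Sci.
Toulouse Math. 31 (2022), 1--382.
\bibitem{DDT} G. David, T. De Pauw and T. Toro, A generalization of Reifenberg's theorem in $\R^3$, Geom. Funct.
Anal. 18 (2008), 1168--1235.
\bibitem{F18} Y. Fang, H\"older regularity at the boundary of two-dimensional sliding almost minimal sets, Adv. Calc.
Var. 11 (2018), 29--63; arXiv:1504.03861.
\bibitem{F21} Y. Fang, Local $C^{1,\beta}$-regularity at the boundary of two dimensional sliding almost minimal sets
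in $\R^3$, Trans. Amer. Math. Soc. Ser. B 8 (2021), 130--189.
\bibitem{GT} D. Gilbarg and N.~S. Trudinger, Elliptic partial differential equations of second order, 2nd ed.,
Springer, 1983.
\bibitem{GNR} M. Goldman, M. Novaga and B. Ruffini, Reifenberg flatness for almost-minimizers of the perimeter under
minimal assumptions, arXiv:2104.09851.
\bibitem{LM} G. Lawlor and F. Morgan, Paired calibrations applied to soap films, immiscible fluids, and surfaces or
networks minimizing other norms, Pacific J. Math. 166 (1994), 55--83.
\bibitem{Li} X. Liang, Global regularity for minimal sets near a $\TT$-set and counterexamples, Rev. Mat. Iberoam. 30
(2014), 203--236.
\bibitem{MBO} B. Merriman, J.~K. Bence and S.~J. Osher, Motion of multiple junctions: a level set approach, J. Comput.
Phys. 112 (1994), 334--363.
\bibitem{Ta} J.~E. Taylor, The structure of singularities in soap-bubble-like and soap-film-like minimal surfaces,
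Ann. of Math. 103 (1976), 489--539.
\end{thebibliography}
\end{document}
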